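\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vU}{{\bf U}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vb}{{\bf b}}
\newcommand{\ovr}{\overline{\vr}}
\newcommand{\ovt}{\overline{\vt}}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\tvu}{\tilde{\bf u}}
\newcommand{\hvr}{\hat\vr}
\newcommand{\hvt}{\hat\vt}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tS}{\tilde{\mathbb{S}}}
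\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{{\rm d}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\iO}{\int_\Omega}

\title{Rigorous derivation of the anelastic equations of thermal convection from the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a compressible, viscous, and heat conducting fluid in a plane layer or a spherical shell with prescribed wall temperature, the Mach and Froude numbers being both equal to $\ep$. The contrasts of density and temperature across the layer are not small. Only the departure from the adiabatic profile is small, of order $\ep^2$. We prove that weak solutions with prepared data converge, at an explicit rate, to the solution of the anelastic convection equations with temperature diffusion and viscous heating, as long as the latter is smooth. For the perfect gas, we show that strong solutions exist on the same time interval and converge at the same rate.
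\end{abstract}

\section{Introduction}\label{i}

Convection in stars and planets takes place in layers so deep that the density and the temperature change by a large factor between the bottom and the top. We consider the two standard geometries,
\[
\Omega=\mathbb{T}^{d-1}\times(0,1),\ z=x_d,\qquad\mbox{or}\qquad \Omega=\{0<r_1<|x|<r_2\}\subset\mathbb{R}^d,\ z=|x|,\qquad d=2,3,
\]
with a smooth gravitational potential $G=G(z)$. The density $\vr$, the absolute temperature $\vt$, and the velocity $\vu$ obey the scaled \emph{Navier--Stokes--Fourier (NSF) system}:

\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla p&=\Div\bS+\frac1{\ep^2}\vr\nabla G,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa(\vt)\nabla\vt}{\vt}\Big)&=\frac1\vt\Big(\ep^2\bS:\nabla\vu+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt}\Big),\label{i3}\\
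\vu|_{\partial\Omega}=0,\qquad\vt|_{\partial\Omega}&=\vt_B.\label{i4}
\end{align}
\end{mdframed}
Here
\[
\bS=\bS(\vt,\nabla\vu)=\mu(\vt)\mathbb{D}\vu+\eta(\vt)\Div\vu\,\mathbb{I},\qquad \mathbb{D}\vu=\nabla\vu+\nabla^t\vu-\tfrac2d\Div\vu\,\mathbb{I}.
\]
The pressure $p$, the internal energy $e$, and the entropy $s$ are smooth functions of $(\vr,\vt)\in(0,\infty)^2$. They satisfy Gibbs' equation and are thermodynamically stable:
\begin{equation}\label{gibbs}
\vt Ds=De+pD(1/\vr),\qquad p_\vr>0,\qquad e_\vt>0.
\end{equation}
In particular, $s_\vr=-p_\vt/\vr^2$. The scaling is that of strong stratification, ${\rm Ma}={\rm Fr}=\ep$.

For weak stratification, ${\rm Fr}=\sqrt\ep$, and a wall temperature within $O(\ep)$ of a constant, Bella, Feireisl, and Oschmann \cite{BFO} identified the limit $\ep\to0$ as the Oberbeck--Boussinesq system with a non--local term. They emphasize that this does not justify that system for large temperature differences. Our aim is to justify the model that is used for deep layers in its place.

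\subsection{Asymptotic limit}

The reference state is a pair of smooth positive functions $\ovr(z)$, $\ovt(z)$ on $\overline\Omega$ such that
\begin{equation}\label{bg}
\nabla p(\ovr,\ovt)=\ovr\nabla G,\qquad s(\ovr,\ovt)=\overline s={\rm const},\qquad\Div\big(\kappa(\ovt)\nabla\ovt\big)=0.
\end{equation}
The first two conditions define the adiabatic profile. The third one is then equation \eqref{i3} at leading order. The principal example is the \emph{perfect gas} in a Newtonian gravitational field,
\begin{equation}\label{pg}
p=\vr\vt,\quad e=c_v\vt,\quad s=c_v\log\vt-\log\vr,\quad c_v,\mu,\kappa>0\mbox{ and }\eta\ge0\mbox{ constant},\quad\Delta G=0.
\end{equation}
In this case \eqref{bg} holds for all the polytropes $\ovt=(G+C_1)/(c_v+1)>0$, $\ovr=C_2\ovt^{\,c_v}$. For a general equation of state, \eqref{bg} is one relation between $G$ and $\kappa$. For instance, given $\kappa$, we may find $\ovt$ and $\ovr$ from the last two conditions and take $G=(e+p/\vr)(\ovr,\ovt)$.

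Convection is driven by the departure of the wall temperature from the adiabat,
\begin{equation}\label{bc}
\vt_B=\ovt+\ep^2\Theta_B,\qquad\Theta_B\in C^\infty(\partial\Omega).
\end{equation}
The factor $\ep^2$ keeps the Rayleigh number fixed, and no smallness of $\Theta_B$ is required. We expect
\[
\vr\approx\ovr+\ep^2\fR,\quad\vt\approx\ovt+\ep^2\fT,\quad p\approx p(\ovr,\ovt)+\ep^2\fP,\quad s\approx\overline s+\ep^2\fS,\quad\vu\approx\vU.
\]

\subsection{Limit system}

Inserting this ansatz in \eqref{i1}--\eqref{i4} gives the \emph{anelastic convection system}:

\begin{mdframed}
\begin{equation}\label{AN}
\begin{aligned}
\Div(\ovr\vU)&=0,\\
\ovr(\partial_t\vU+\vU\cdot\nabla\vU)+\nabla\fP&=\Div\bS(\ovt,\nabla\vU)+\fR\nabla G,\\
\ovr\,\ovt(\partial_t\fS+\vU\cdot\nabla\fS)-\Delta\big(\kappa(\ovt)\fT\big)&=\bS(\ovt,\nabla\vU):\nabla\vU,\\
\fP=p_\vr\fR+p_\vt\fT,\qquad\fS&=s_\vr\fR+s_\vt\fT,\\
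\vU|_{\partial\Omega}=0,\qquad\fT|_{\partial\Omega}&=\Theta_B,\qquad\iO\fR=0.
\end{aligned}
\end{equation}
\end{mdframed}
Thermodynamic coefficients are evaluated at $(\ovr,\ovt)$ unless stated otherwise. Viscous heating survives in the limit. Moreover, the pressure $\fP$, which is the multiplier of the constraint $\Div(\ovr\vU)=0$, enters the temperature, and hence the heat flux and the thermal boundary condition. The free constant in the pressure is fixed by conservation of mass, cf.\ Alboussi\`ere et al.\ \cite{Alb}. The same condition is responsible for the non--local term in \cite{BFO}.

System \eqref{AN} goes back to Ogura and Phillips \cite{OP} and Gough \cite{Gough}, see also \cite{BR,LF}. Together with its variants, it is the standard model of convection in stellar and planetary interiors. Verhoeven, Wieseh\"ofer, and Stellmach \cite{VWS} compared it numerically with the NSF system for the perfect gas, and observed convergence linear in the superadiabaticity $\ep^2$.

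The rigorous anelastic limits known to us do not contain the thermal part of \eqref{AN}. Barotropic fluids were treated by Masmoudi \cite{Mas} and Feireisl et al.\ \cite{FMNS}; see \cite{CFLZ,OW} for recent results. Feireisl, Klein, Novotn\'y, and Zatorska \cite{FKNZ}, whose work is the closest to ours, allow entropy fluctuations of order $\ep^2$. They drop heat conduction and viscous heating, so that the entropy is transported and its size is known in advance. For heat conducting fluids under strong stratification, limits have been obtained at small P\'eclet number \cite[Chapter 6]{FN}, \cite{NRT}, and in a regime where the limit flow is purely horizontal \cite{BBFOT}. The extension of \cite{BFO} to ill--prepared data by Fanelli and Feireisl \cite{FF} concerns weak stratification. To the best of our knowledge, the present paper gives the first derivation of \eqref{AN} from the NSF system.

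\subsection{The strategy of the convergence proof}

As in \cite{BFO}, we start from the relative energy $\cE$ between a weak solution and an approximate solution $(\tvr,\tvt,\tvu)$. Its balance now contains the work of the buoyancy force,
\begin{equation}\label{bad}
\iO W\,(\vu-\tvu)\cdot\nabla\log\ovt,\qquad W=\ep^{-2}\tvt\vr\big(s(\vr,\vt)-s(\tvr,\tvt)\big).
\end{equation}
The relative energy controls only $\ep W$, so a direct estimate produces the factor $\exp(Ct/\ep)$. Nor can $W$ be estimated from the entropy balance alone, because the heat flux involves the pressure error, which is equally large.

We therefore test the entropy and momentum balances with a pair of functions chosen so that the pressure cancels. This yields a second energy inequality, which controls $Y=(-\Delta)^{-1}W$ and its \emph{horizontal} derivatives in $L^2$. The vertical derivative of $Y$ is not controlled uniformly in $\ep$. In \eqref{bad}, however, it is paired only with $\Div(\ovr(\vu-\tvu))$, which is essentially a time derivative, and we integrate by parts in time. All nonlinear errors can be absorbed as long as $\cE\ll\ep$.

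Section \ref{L} introduces weak solutions, and Section \ref{T} shows that \eqref{AN} is locally well posed. The main results are stated in Section \ref{M}. Sections \ref{B} and \ref{C} contain the convergence proof, and Section \ref{P} deals with the perfect gas.

We write $\|\cdot\|$ for the $L^2$ norm and $H^k=W^{k,2}$. The relations $a\lesssim b$ and $a=O(b)$ mean $a\le Cb$ and $|a|\le Cb$, with $C$ independent of $\ep$ and of the solution of the NSF system. The symbol $\nabla_h$ stands for the family of generators of the symmetries of $\Omega$: $\partial_i$, $i<d$, in the layer, and $x_i\partial_j-x_j\partial_i$, $i<j$, in the shell. The sum of their squares is $\Delta_h$. These fields are skew--symmetric, and they commute with $\Delta$ and with multiplication by functions of $z$.

\section{Weak solutions to the primitive system}\label{L}

We use the solutions of Chaudhuri and Feireisl \cite{CF}, see also \cite[Definition 2.1]{BFO}. Set
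\[
\sigma=\frac1\vt\Big(\bS:\nabla\vu+\frac{\kappa|\nabla\vt|^2}{\ep^2\vt}\Big),
\]
and, for $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\[
\Sigma[\varphi]=-\frac1{\ep^2}\int_0^T\!\!\iO\Big[\vr s(\partial_t\varphi+\vu\cdot\nabla\varphi)-\frac{\kappa\nabla\vt}{\vt}\cdot\nabla\varphi\Big]-\int_0^T\!\!\iO\sigma\varphi-\frac1{\ep^2}\iO\vr_0s(\vr_0,\vt_0)\varphi(0).
\]

\begin{Definition}[{\bf Weak solution}]\label{DL}
A trio $(\vr,\vt,\vu)$ is a weak solution of \eqref{i1}--\eqref{i4} in $(0,T)\times\Omega$ with the data $(\vr_0,\vt_0,\vu_0)$ if:
\begin{itemize}
\item $\vr\ge0$ and $\vt>0$ a.e.; $\vr|\vu|^2,\vr e\in L^\infty(0,T;L^1)$; $\vu,\vt-\vt_B\in L^2(0,T;H^1_0)$; $\log\vt,\vt^{\beta/2}\in L^2(0,T;H^1)$, with $\beta$ as in \eqref{tr} below; and $\sigma$ is integrable.
\item Equations \eqref{i1} and \eqref{i2}, with the initial values $\vr_0$ and $\vr_0\vu_0$, hold when tested with functions in $C^1_c([0,T)\times\overline\Omega)$ and $C^1_c([0,T)\times\Omega;\mathbb{R}^d)$, respectively.
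\item The \emph{entropy inequality} $\Sigma[\varphi]\ge0$ holds for $0\le\varphi\in C^1_c([0,T)\times\Omega)$.
\item The \emph{ballistic energy inequality}
\begin{equation}\label{ball}
\begin{split}
\int_0^T\!\psi'\iO\Big(\frac12\vr|\vu|^2+\frac{\vr e}{\ep^2}\Big)&+\psi(0)\iO\Big(\frac12\vr_0|\vu_0|^2+\frac{\vr_0e(\vr_0,\vt_0)}{\ep^2}\Big)\\
&+\frac1{\ep^2}\int_0^T\!\psi\iO\vr\vu\cdot\nabla G+\Sigma[\psi\tvt]\ge0
\end{split}
\end{equation}
holds for $0\le\psi\in C^1_c[0,T)$ and all positive $\tvt\in C^1([0,T]\times\overline\Omega)$ with $\tvt|_{\partial\Omega}=\vt_B$.
\end{itemize}
\end{Definition}

By approximation, \eqref{i2} may be tested with any $C^1$ field vanishing on $\partial\Omega$. We shall also need to test the entropy balance with functions that change sign. This is possible because the entropy defect is dominated by the energy defect.

\begin{Lemma}\label{Ldef}
Fix $\tvt$ as above. The left--hand side of \eqref{ball} equals $\int\psi\,\D\nu$ for a non--negative Radon measure $\nu$ on $[0,T)$. If $\varphi\in C^1([0,T]\times\overline\Omega)$ vanishes on $\partial\Omega$, then $\Sigma[\psi\tvt\varphi]=\int\psi\,\D\nu_\varphi$ for a signed measure satisfying $|\nu_\varphi|\le\|\varphi\|_{L^\infty}\,\nu$.
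\end{Lemma}

\begin{proof}
The left--hand side of \eqref{ball} is a non--negative linear functional of $\psi$, hence a measure. If $|a|\,\|\varphi\|_{L^\infty}<1$, then $\tvt(1+a\varphi)$ is also admissible in \eqref{ball}. Therefore $\int\psi\,\D\nu+a\Sigma[\psi\tvt\varphi]\ge0$ for all $\psi\ge0$ and all such $a$.
\end{proof}

\subsection{Relative energy}

Let $\tvr>0$, $\tvt>0$, $\tvu$ be smooth, with $\tvt=\vt_B$ and $\tvu=0$ on $\partial\Omega$. A tilde over $p,e,s,\kappa,\bS$ means evaluation on this trio. Put $\vv=\vu-\tvu$, $\tilde D=\partial_t+\tvu\cdot\nabla$, and
\[
E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt,\tvu)=\frac12\vr|\vv|^2+\frac1{\ep^2}\Big[\vr e-\tvt\vr s-\Big(\tilde e-\tvt\tilde s+\frac{\tilde p}{\tvr}\Big)\vr+\tilde p\Big].
\]
The relative energy inequality of \cite[Section 3.2]{CF} combines \eqref{ball} with two identities: \eqref{i2} tested with $\tvu$, and \eqref{i1} tested with $\frac12|\tvu|^2-\ep^{-2}(\tilde e-\tvt\tilde s+\tilde p/\tvr)$. Keeping the defect $\nu$, we obtain for a.a.\ $\tau$
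\begin{equation}\label{REI}
\begin{aligned}
\Big[\iO E_\ep\Big]_{t=0}^{t=\tau}&+\nu([0,\tau])+\int_0^\tau\!\!\iO\tvt\sigma
=-\frac1{\ep^2}\int_0^\tau\!\!\iO\Big[\vr(s-\tilde s)(\partial_t\tvt+\vu\cdot\nabla\tvt)-\frac{\kappa\nabla\vt}{\vt}\cdot\nabla\tvt\Big]\\
&-\int_0^\tau\!\!\iO\Big[\vr\vv\otimes\vv+\frac p{\ep^2}\mathbb{I}-\bS\Big]:\nabla\tvu+\int_0^\tau\!\!\iO\vr\Big[\frac{\nabla G}{\ep^2}-\tilde D\tvu\Big]\cdot\vv\\
&+\frac1{\ep^2}\int_0^\tau\!\!\iO\Big[\Big(1-\frac\vr\tvr\Big)\partial_t\tilde p-\frac\vr\tvr\vu\cdot\nabla\tilde p\Big].
\end{aligned}
\end{equation}

\subsection{Constitutive relations}\label{EOS}

For weak solutions we adopt the hypotheses of \cite{BFO}, with all constitutive functions smooth on $(0,\infty)$:
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\quad\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\quad s=\mathcal S(Z)+\frac{4a\vt^3}{3\vr},\quad Z=\frac\vr{\vt^{3/2}},\quad a>0,
\]
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
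\[
0<\frac{\frac53P-P'Z}{Z}\le C,\quad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\quad\mathcal S'=-\frac32\,\frac{\frac53P-P'Z}{Z^2},\quad\lim_{Z\to\infty}\mathcal S(Z)=0.
\]
The transport coefficients belong to $C^1[0,\infty)$ and satisfy
\begin{equation}\label{tr}
1+\vt\lesssim\mu,\quad|\mu'|\lesssim1,\quad0\le\eta\lesssim1+\vt,\quad1+\vt^\beta\lesssim\kappa\lesssim1+\vt^\beta,\quad\beta>6.
\end{equation}
It follows, see \cite[Section 3.2]{FN}, that
\begin{equation}\label{gr}
\vr^{5/3}+\vt^4+p\lesssim\vr e,\qquad0\le\vr s\lesssim\vt^3+\vr\big(1+|\log\vr|+[\log\vt]^+\big).
\end{equation}

\begin{Proposition}[{\cite[Theorem 4.2]{CF}, \cite[Proposition 2.2]{BFO}}]
Under these hypotheses, for any $\ep,T>0$, any smooth $\vt_B>0$, and any data of finite energy with $\vr_0,\vt_0>0$, there is a weak solution in $(0,T)\times\Omega$.
\end{Proposition}

\section{Strong solutions to the target system}\label{T}

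We introduce the following quantities, determined by the reference state:
\[
\alpha=\frac{p_\vt}{\ovr p_\vr},\quad c_v=e_\vt,\quad c_p=c_v+\ovt\alpha^2p_\vr,\quad\chi=\frac{\kappa(\ovt)}{\ovr c_p},\quad\omega=\frac\alpha{c_p},\quad\vb=\nabla\log\ovt.
\]
By \eqref{gibbs} and \eqref{bg}, $\vb=\omega\nabla G$ and $\nabla\log\ovr=\frac{c_v}{c_pp_\vr}\nabla G$. With $\fW=\ovr\,\ovt\fS$, the linear equations of state in \eqref{AN} give
\begin{equation}\label{lin}
\fW=\ovr c_p\fT-\alpha\ovt\fP,\qquad\fR=\frac{\fP}{p_\vr}-\ovr\alpha\fT=\frac{c_v\fP}{c_pp_\vr}-\omega\fW,\qquad\fR\nabla G=\fP\nabla\log\ovr-\fW\vb.
\end{equation}
The last identity is the form of the buoyancy force found in \cite{BR,LF}. Let $\Delta_D$ be the Dirichlet Laplacian. The operator $A=-\chi\Delta_D$ is positive and self--adjoint for the scalar product
\[
\langle f,g\rangle=\iO\frac{fg}\chi,\qquad\mbox{and}\qquad\langle Af,g\rangle=\iO\nabla f\cdot\nabla g.
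\]
Well--posedness of the anelastic equations without the thermal part was studied by Liu and Titi \cite{LT}. For the full system we have the following result.

\begin{Proposition}[{\bf Target system, local existence}]\label{PT}
Let $\vU_0\in H^2\cap H^1_0$, $\Div(\ovr\vU_0)=0$, and $\fS_0\in L^2$. Then \eqref{AN} has a unique maximal solution $(\vU,\fS)\in C([0,T_{\max});H^2\times L^2)$ with these data, the thermal equation and its boundary condition being understood as in \eqref{abs} below. The solution is of class $C^\infty$ in $(0,T_{\max})\times\overline\Omega$, where it satisfies \eqref{AN} classically.
\end{Proposition}

\begin{proof}
Let $\mathbb{P}$ be the orthogonal projection in $L^2(\ovr\,\D x)$ onto the complement of the gradients. Let $\mathcal A=-\mathbb{P}\,\ovr^{-1}\Div\bS(\ovt,\nabla\cdot)$ be the associated Stokes operator. By Korn's inequality and the regularity theory for the Stokes system, $\mathcal A$ is positive and self--adjoint on $H^2\cap H^1_0\cap{\rm ran}\,\mathbb{P}$.

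Put $\cY=(-\Delta_D)^{-1}\fW$, and let $h_B$ be the harmonic extension of $\kappa(\ovt)\Theta_B$. Since $\kappa(\ovt)\fT=A\cY+\chi\alpha\ovt\fP$, system \eqref{AN} becomes
\begin{equation}\label{abs}
\begin{aligned}
\partial_t\vU+\mathcal A\vU+\mathbb{P}(\fW\vb/\ovr)&=-\mathbb{P}(\vU\cdot\nabla\vU),\\
\partial_t\cY+A\cY+\chi\alpha\ovt\fP&=h_B+(-\Delta_D)^{-1}\big[\bS(\ovt,\nabla\vU):\nabla\vU-\ovt\Div(\fW\vU/\ovt)\big],
\end{aligned}
\end{equation}
where $\fW=-\Delta\cY$, and $\fP$ is determined by
\[
\nabla\frac\fP\ovr=(1-\mathbb{P})\Big[\frac{\Div\bS(\ovt,\nabla\vU)-\fW\vb}{\ovr}-\vU\cdot\nabla\vU\Big],\qquad\iO\frac{c_v\fP}{c_pp_\vr}=\iO\omega\fW.
\]

We regard \eqref{abs} as an evolution equation for $(\vU,\cY)$ in $\mathcal X={\rm ran}\,\mathbb{P}\times L^2$, with the domain $\mathcal X_1=D(\mathcal A)\times D(A)$. Without the pressure term, the linear part is triangular. Solving first for $\cY$ and then for $\vU$ in the resolvent equation shows that it is sectorial. The linear part of $\fP$ maps $\mathcal X_1$ boundedly into $H^1$. It is thus a relatively compact perturbation, and it preserves sectoriality.

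The quadratic terms are bounded from $H^{7/4}\cap H^1_0$ to $\mathcal X$. For the last one, this follows by duality from
\[
\Big|\iO\nabla\cY\cdot\nabla\Big(\frac{\vU\cdot\nabla(\ovt\varphi)}{\ovt}\Big)\Big|\lesssim\|\cY\|_{H^1}\|\vU\|_{L^\infty\cap W^{1,3}}\|\varphi\|_{H^2}.
\]
The theory of semilinear parabolic equations with polynomial nonlinearities \cite[Chapter 3]{Hen}, \cite[Chapter 7]{Lun} gives a unique maximal solution in $C([0,T_{\max});\mathcal X_1)\cap C^\infty((0,T_{\max});\mathcal X_1)$.

Finally, suppose that $(\vU,\cY)$ is smooth in $t>0$ with values in $H^k$, $k\ge2$. Then $\fP$ and the right--hand side of the second equation take values in $H^{k-1}$, so $\cY$ takes values in $H^{k+1}$. By the first equation, so does $\vU$. Induction gives smoothness. The trace of the second equation on $\partial\Omega$ is the condition $\fT=\Theta_B$.
\end{proof}

\section{Asymptotic limit, main results}\label{M}

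Assume \eqref{bg} and \eqref{bc}. Fix a solution $(\fR,\fT,\vU)\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{AN}, and a compact rectangle $K\subset(0,\infty)^2$ whose interior contains the range of $(\ovr,\ovt)$. All constants may depend on these objects. Set
\[
\tvr=\ovr+\ep^2\fR,\qquad\tvt=\ovt+\ep^2\fT,\qquad\mathcal Z_\ep=\vr\Big(\frac{s(\vr,\vt)-\overline s}{\ep^2}-\fS\Big).
\]
Let $\|\cdot\|_{-2}$ be the norm of the dual of $H^2\cap H^1_0$; it is weaker than the $L^1$ norm. The error in the initial data is measured by
\[
I_\ep=\iO E_\ep\big(\vr_0,\vt_0,\vu_0\,\big|\,\tvr(0),\tvt(0),\vU(0)\big)+\|\mathcal Z_\ep(0)\|_{-2}^2.
\]

\begin{mdframed}
\begin{Theorem}[{\bf Anelastic limit}]\label{MT1}
Let the hypotheses of Section \ref{EOS} hold. There are $\delta,\ep_0,C>0$ with the following property. If $\ep\le\ep_0$ and
\begin{equation}\label{data}
\iO\vr_0=\iO\ovr,\qquad I_\ep\le\delta\ep,
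\end{equation}
then every weak solution of the NSF system with the data $(\vr_0,\vt_0,\vu_0)$ satisfies
\begin{equation}\label{main}
\begin{split}
&\operatorname*{ess\,sup}_{(0,T)}\iO E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt,\vU)\\
&\quad+\int_0^T\Big(\|\vu-\vU\|_{H^1}^2+\frac{\|\vt-\tvt\|^2_{H^1}}{\ep^2}+\|\mathcal Z_\ep\|_{-2}^2\Big)\dt\le C(I_\ep+\ep^4).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{fluc}
\Big\|\frac{\vr-\ovr}{\ep^2}-\fR\Big\|_{L^\infty(0,T;L^{5/3})}+\Big\|\frac{\vt-\ovt}{\ep^2}-\fT\Big\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}\le C\Big(\frac{\sqrt{I_\ep}}\ep+\ep\Big).
\end{equation}
\end{Theorem}
\end{mdframed}

The perfect gas lies outside the existence theory of Section \ref{EOS}. In this case, existence on $[0,T]$ is part of the conclusion.

\begin{mdframed}
\begin{Theorem}[{\bf Perfect gas}]\label{MT2}
Assume \eqref{pg}. There are $\delta,\ep_0,C>0$ with the following property. Let $\ep\le\ep_0$, and let $(\vr_0,\vt_0,\vu_0)\in H^2$ satisfy \eqref{i4}, \eqref{data}, and
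\[
(\vr_0,\vt_0)\in K\ \mbox{in}\ \Omega,\qquad\ep^2\|\nabla^2(\vr_0-\ovr,\vt_0-\ovt)\|^2+\ep^4\|\nabla^2\vu_0\|^2\le\delta\ep.
\]
Then the strong solution of the NSF system exists on the whole interval $[0,T]$, belongs to $C([0,T];H^2)$, and satisfies \eqref{main} and \eqref{fluc}.
\end{Theorem}
\end{mdframed}

\begin{Remark}
For the data $(\tvr,\tvt,\vU)(0)$ we have $I_\ep\lesssim\ep^4$. The velocity error is then $O(\ep^2)$, which is the rate observed in \cite{VWS}. Condition \eqref{data} is much weaker than this. It allows, for instance, the data $(\ovr+\ep^2\fR_0,\ovt+\ep^2\fT_0,\vU(0))$ with any bounded $\fR_0,\fT_0$ such that $\iO\fR_0=0$ and $s_\vr\fR_0+s_\vt\fT_0=\fS(0)$, so the initial pressure need not be adjusted. It also allows isentropic sound waves whose velocity amplitude is a small multiple of $\sqrt\ep$. Sound waves of amplitude one are not covered.
\end{Remark}

\begin{Remark}
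Smoothness of the limit solution up to $t=0$ entails compatibility conditions on its data. By Proposition \ref{PT}, the theorems apply to every strong solution of \eqref{AN} on every interval $[t_0,T]\subset(0,T_{\max})$. In particular, the admissible initial states are dense in the phase space of that proposition.
\end{Remark}

\section{Basic energy estimates}\label{B}

\subsection{Approximate solution}

For $f$ of zero mean, let $\mathcal Bf$ solve the Stokes problem $-\Delta\Phi+\nabla\pi=0$, $\Div\Phi=f$, $\Phi|_{\partial\Omega}=0$. The operator $\mathcal B$ is bounded from $H^k$ to $H^{k+1}$ for $k\ge0$, and it commutes with the symmetries of $\Omega$. We define $\tvu$ by
\[
\tvr\tvu=\ovr\vU-\ep^2\mathcal B[\partial_t\fR].
\]
Taylor's formula, \eqref{bg}, and \eqref{AN} give
\begin{equation}\label{app}
\begin{aligned}
\partial_t\tvr+\Div(\tvr\tvu)&=0,\\
\tvr\tilde D\tvu+\ep^{-2}(\nabla\tilde p-\tvr\nabla G)&=\Div\tS+O(\ep^2),\\
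\ep^{-2}\big(\tvr\tvt\tilde D\tilde s-\Div(\tilde\kappa\nabla\tvt)\big)&=\tS:\nabla\tvu+O(\ep^2),
\end{aligned}
\end{equation}
and
\begin{equation}\label{small}
\tvu-\vU,\quad\partial_t\tvt,\quad\partial_t\tilde s,\quad\nabla\tilde s,\quad\Div(\tilde\kappa\nabla\tvt),\quad\nabla\log\tvt-\vb\quad\mbox{are}\ O(\ep^2).
\end{equation}
The same bounds hold for all derivatives of these errors. From now on $E=E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt,\tvu)$, the function $W$ is as in \eqref{bad}, and
\[
\hvr=\vr-\tvr,\quad\hvt=\vt-\tvt,\quad\hat p=p-\tilde p,\quad\ell=\log(\vt/\tvt),\quad\vm=\vr\vu-\tvr\tvu=\vr\vv+\hvr\tvu.
\]
Note that $\partial_t\hvr+\Div\vm=0$ and $\iO\hvr=0$.

\subsection{Coercivity}

Following \cite{FN}, we denote by $[g]_{\rm ess}$ the restriction of $g$ to the essential set $\{(\vr,\vt)\in K\}$, and by $[g]_{\rm res}$ its restriction to the complementary, residual set. By \cite[Lemma 5.1]{FN}, see also \cite[Section 5]{BFO}, and by \eqref{gr},
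\begin{equation}\label{coer}
\ep^2E\gtrsim\ep^2\vr|\vv|^2+\big[\hvr^2+\hvt^2\big]_{\rm ess}+\big[1+\vr^{5/3}+\vt^4+p+|\vr s|^{6/5}\big]_{\rm res}.
\end{equation}
We set
\begin{gather*}
\cE=\iO E,\qquad\cD=\iO\Big(|\nabla\vv|^2+\frac{\kappa(\vt)|\nabla\ell|^2}{\ep^2}+\Big[\frac{\bS:\nabla\vu}\vt\Big]_{\rm res}\Big),\\
\cH(\tau)=\cE(\tau)+\int_0^\tau\cD\dt+\nu([0,\tau]).
\end{gather*}
Let $\cE_0$ be the value of $\cE$ on the initial data. By \eqref{REI}, $\cH$ agrees a.e.\ with a continuous function, with which we identify it, and $\cH(0)=\cE_0$. Until the end of Section \ref{C} we work on an interval $[0,\tau_*]$ on which
\begin{equation}\label{boot}
\cH\le\delta_1\ep.
\end{equation}
The number $\delta_1\le1$ will be fixed at the end, and the constants do not depend on $\delta_1$ or $\tau_*$.

\begin{Lemma}\label{Lb}
Let $|w|_\ep=\|w\|+\ep\|\nabla w\|$ and $J=[\hvt^2]_{\rm ess}+[1+\vt^\beta]_{\rm res}$. If $\cE\le\ep$, then
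\begin{gather}
\iO\Big(\ep|W|+\frac{|\hvr|}\ep+\vr|\vv|+|\vm|\Big)|w|\lesssim\cE^{1/2}|w|_\ep\qquad\mbox{for all}\ w\in H^1,\label{b1}\\
\|\hvt\|^2\lesssim\ep^2\cE,\qquad\|\hvt\|_{H^1}^2\lesssim\ep^2\cD,\qquad\iO J\lesssim\ep^2\cE+\ep^4\cD.\label{b2}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{coer}, the essential part of the bracket in \eqref{b1} is $O(\cE^{1/2})$ in $L^2$. Its residual part is $O(\ep\cE^{1/2})$ in $L^{6/5}$. Indeed, for the first two terms we get $\ep^{-1}(\ep^2\cE)^{5/6}=\ep\cE^{1/2}(\cE/\ep)^{1/3}$, and for the third one $\|[\sqrt\vr]_{\rm res}\|_{L^3}\|\sqrt\vr\vv\|\lesssim(\ep^2\cE)^{1/3}\cE^{1/2}$. The fourth term is bounded by the second and the third. As $H^1\subset L^6$, this proves \eqref{b1}.

The first bound in \eqref{b2} follows from \eqref{coer}. The second one follows from $\nabla(\vt/\tvt)=(\vt/\tvt)\nabla\ell$, $\vt^2\lesssim\kappa$, and Poincar\'e's inequality. Similarly, $w=(\vt/\tvt)^{\beta/2}-1\in H^1_0$ satisfies $\|w\|_{L^6}^2\lesssim\ep^2\cD$. The residual set has measure $O(\ep^2\cE)=O(\ep^3)$, so H\"older's inequality gives $\iO[w^2]_{\rm res}\lesssim\ep^4\cD$.
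\end{proof}

\subsection{Energy estimate}

\begin{Lemma}\label{LE}
For $\ep$ small and a.a.\ $\tau<\tau_*$,
\begin{equation}\label{E1}
\cH(\tau)\lesssim\cE_0+\ep^4+\int_0^\tau\cE\dt+\Big|\int_0^\tau\!\!\iO W\,\vb\cdot\vv\Big|.
\end{equation}
\end{Lemma}

\begin{proof}
{\bf Step 1:} In \eqref{REI} we write $\vu=\tvu+\vv$, and use the second equation in \eqref{app} and $\iO\Div(\tilde p\tvu)=0$. The integrand on the right--hand side becomes
\begin{align*}
&-\frac1{\ep^2}\Big[\vr(s-\tilde s)\tilde D\tvt+\frac\hvr\tvr\tilde D\tilde p+\hat p\Div\tvu\Big]-W\vv\cdot\nabla\log\tvt\\
&\qquad+\frac{\kappa\nabla\vt\cdot\nabla\tvt}{\ep^2\vt}+\bS:\nabla\tvu-\frac\vr\tvr\vv\cdot\Div\tS+O(E+\ep^2\vr|\vv|).
\end{align*}
Expand the square bracket at $(\tvr,\tvt)$. Since $\Div\tvu=-\tilde D\tvr/\tvr$ and $s_\vr=-p_\vt/\vr^2$, the coefficient of $\hvr$ vanishes and that of $\hvt$ is $\tvr\tilde D\tilde s$. By \eqref{coer}, the remainder is $O(\ep^2E)$ on both the essential and the residual set.

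We now insert the third equation in \eqref{app} and integrate by parts. By \eqref{small} and Lemma \ref{Lb},
\begin{equation}\label{E2}
\cE(\tau)+\nu([0,\tau])+\int_0^\tau\!\!\iO(Q_1+Q_2)=\cE_0-\int_0^\tau\!\!\iO W\vb\cdot\vv+\int_0^\tau O\big(\cE+\ep^4+\cE^{1/2}\cD^{1/2}\big)\dt,
\end{equation}
where
\begin{align*}
\ep^2Q_1&=\frac{\tvt\kappa|\nabla\vt|^2}{\vt^2}-\frac{\kappa\nabla\vt\cdot\nabla\tvt}\vt-\tilde\kappa\nabla\tvt\cdot\nabla\frac\vt\tvt,\\
Q_2&=\frac\tvt\vt\bS:\nabla\vu-\bS:\nabla\tvu-\tS:\nabla\vv+\frac\hvt\tvt\tS:\nabla\tvu.
\end{align*}

{\bf Step 2:} Put $k=\kappa(\vt)-\tilde\kappa\vt/\tvt$, so that $k^2/\kappa\lesssim J$. Then
\[
\ep^2Q_1=\kappa\tvt|\nabla\ell|^2+k\nabla\tvt\cdot\nabla\ell\ge\tfrac12\kappa\tvt|\nabla\ell|^2-CJ.
\]
On the essential set, the terms of order zero and one in $(\nabla\vv,\hvt)$ cancel in $Q_2$. This leaves
\[
Q_2\ge c|\mathbb{D}\vv|^2-C\big(|\hvt||\nabla\vv|+\hvt^2\big).
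\]
On the residual set we apply the Cauchy--Schwarz inequality to $\bS:\nabla\tvu$ and use $\mu\gtrsim\vt$:
\[
Q_2\ge\frac\tvt{2\vt}\bS:\nabla\vu-C(1+\vt^2+|\nabla\vv|)\ge c\Big(\frac{\bS:\nabla\vu}\vt+|\mathbb{D}\vv|^2\Big)-C(1+\vt^2+|\nabla\vv|).
\]
Korn's inequality $\|\nabla\vv\|\le\|\mathbb{D}\vv\|$, \eqref{coer}, and \eqref{b2} now give $\iO(Q_1+Q_2)\ge c\cD-C\cE$ for small $\ep$. Hence \eqref{E2} implies \eqref{E1}.
\end{proof}

\section{Convergence to the target system}\label{C}

It remains to estimate the last term in \eqref{E1}.

\subsection{Equations for the errors}

Taylor's formula on the essential set, and \eqref{coer} on the residual set, give the nonlinear counterpart of \eqref{lin}:
\begin{equation}\label{nl}
W\simeq\frac{\ovr c_p\hvt-\alpha\ovt\hat p}{\ep^2},\qquad\frac\hvr{\ep^2}\simeq\frac{\hat p/p_\vr-\ovr\alpha\hvt}{\ep^2},\qquad\frac\hvr{\ep^2}\nabla G\simeq\frac{\hat p}{\ep^2}\nabla\log\ovr-W\vb.
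\end{equation}
Here $\simeq$ means equality up to a pointwise error $O(E+\ep^2)$. This includes the cost $O(|\hvr|+|\hvt|)$ of evaluating the coefficients at $(\ovr,\ovt)$ instead of $(\tvr,\tvt)$.

\begin{Lemma}\label{Leq}
Let $\varphi=\varphi(t,x)$ and $\Phi=\Phi(x)$ be smooth and vanish on $\partial\Omega$, and put $\nabla^*\varphi=\nabla(\tvt\varphi)/\tvt$. In the sense of measures on $[0,\tau_*)$, with the values at $0-$ given by the initial data,
\begin{align}
\D\iO W\varphi&=\Big[\iO\Big(W\partial_t\varphi+\frac{\kappa(\ovt)\hvt}{\ep^2}\Delta\varphi+W\vu\cdot\nabla^*\varphi\Big)+\cR_1(\varphi)\Big]\dt+\D\nu_\varphi,\label{eW}\\
\D\iO\vm\cdot\Phi&=\Big[\iO\Big(\frac{\hat p}{\ep^2\ovr}\Div(\ovr\Phi)-W\vb\cdot\Phi\Big)+\cR_2(\Phi)\Big]\dt,\label{em}
\end{align}
where
\begin{align*}
|\cR_1(\varphi)|&\lesssim(\cE^{1/2}+\cD^{1/2}+\ep^2)\|\varphi\|_{H^2}+(\cE+\cD)\|\varphi\|_{W^{1,\infty}},\\
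|\cR_2(\Phi)|&\lesssim(\cE^{1/2}+\cD^{1/2}+\ep^2+\cD)|\nabla\Phi|_\ep+\cE\|\Phi\|_{W^{1,\infty}}.
\end{align*}
\end{Lemma}

\begin{proof}
We take the entropy balance tested with $\tvt\varphi$ from Lemma \ref{Ldef}, and subtract \eqref{i1} tested with $\ep^{-2}\tilde s\tvt\varphi$. By \eqref{small},
\[
\ep^{-2}\vr\tvt(\partial_t\tilde s+\vu\cdot\nabla\tilde s)=\ep^{-2}\tvr\tvt\tilde D\tilde s+O(|\hvr|+\vr|\vv|),
\]
and we replace the first term on the right by means of \eqref{app}. Besides $\nu_\varphi$ and $W(\partial_t\varphi+\vu\cdot\nabla^*\varphi)$, the result consists of the integrals of
\begin{gather}
\varphi\Big[\frac\tvt\vt\bS:\nabla\vu-\tS:\nabla\tvu+O\big(\ep^2+|\hvr|+\vr|\vv|+\ep^2|W|\big)\Big],\label{t1}\\
\frac1{\ep^2}\Big[-\big(\kappa\tvt\nabla\ell+(\kappa-\tilde\kappa)\nabla\tvt\big)\cdot\nabla\varphi+\varphi\big(\kappa\tvt|\nabla\ell|^2+\kappa\nabla\tvt\cdot\nabla\ell\big)\Big].\label{t2}
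\end{gather}
The difference of the viscous terms in \eqref{t1} is $O(|\nabla\vv|^2+|\nabla\vv|+|\hvt|)$ on the essential set and $O(1+\bS:\nabla\vu/\vt)$ on the residual set. So \eqref{t1} can be included in $\cR_1$.

In \eqref{t2} we substitute $\kappa\nabla\ell=\tilde\kappa\nabla(\hvt/\tvt)+k\nabla\ell$ and $\kappa-\tilde\kappa=\kappa'(\tvt)\hvt+O(J)$. This turns it into
\[
\frac1{\ep^2}\Big[-\nabla(\tilde\kappa\hvt)\cdot\nabla\varphi+\tilde\kappa\nabla\tvt\cdot\nabla\Big(\frac{\hvt\varphi}\tvt\Big)\Big]+O\Big(\frac{\kappa|\nabla\ell|^2+J}{\ep^2}\Big)\|\varphi\|_{W^{1,\infty}}.
\]
We integrate by parts, and recall that $\Div(\tilde\kappa\nabla\tvt)$ and $\tilde\kappa-\kappa(\ovt)$ are $O(\ep^2)$. Then \eqref{eW} follows from \eqref{b2}.

To get \eqref{em}, subtract the momentum equations for $\vu$ and $\tvu$ and use the last relation in \eqref{nl}. The difference of the convective terms is $O(E+\vr|\vv|+|\hvr|)$, and \eqref{b1} applies. Furthermore, $|\bS-\tS|\lesssim|\nabla\vv|+|\hvt|+|\hvt||\nabla\vv|$, and the last term contributes at most $\|\hvt\|_{L^6}\|\nabla\vv\|\|\nabla\Phi\|_{L^3}\lesssim\cD|\nabla\Phi|_\ep$.
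\end{proof}

\subsection{The entropy error in a negative norm}

Let $V$ be the finite--dimensional space spanned by the eigenfunctions of $A$ with eigenvalues at most $\ep^{-2}$, and let $\Pi$ be the $\langle\cdot,\cdot\rangle$--orthogonal projection onto $V$. It commutes with $\nabla_h$. In the rest of this section we use the equivalent $L^2$ norm given by $\langle\cdot,\cdot\rangle$. By elliptic regularity, $\|y\|_{H^j}$ and $\|A^{j/2}y\|$ are equivalent on $V$, uniformly in $\ep$. Thus
\begin{equation}\label{bern}
\|y\|_{H^{j+1}}\lesssim\ep^{-1}\|y\|_{H^j}\ \mbox{ for }y\in V,\qquad\|(1-\Pi)w\|\lesssim\ep\|\nabla(1-\Pi)w\|\ \mbox{ for }w\in H^1_0.
\end{equation}
Set $Y=(-\Delta_D)^{-1}W\in H^1_0$. Testing $-\Delta Y=W$ with $(1-\Pi)Y$, $A\Pi Y$, and $Y$, we deduce from \eqref{b1} and \eqref{bern} that
\begin{equation}\label{Y}
\|(1-\Pi)Y\|_{H^1}+\ep\|\Pi Y\|_{H^2}\lesssim\cE^{1/2},\qquad\|\nabla Y\|^2\lesssim\ep^{-1}\cE^{1/2}\|Y\|+\cE.
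\end{equation}

\medskip\noindent{\bf Step 1: Elimination of the pressure.} For $y\in V$ define
\[
\lambda[y]=\frac{\iO\ovr\alpha\ovt y}{\iO\ovr/p_\vr},\qquad\varphi[y]=A^{-1}\big(y-\lambda[y]\omega\big),\qquad\Phi[y]=\frac1\ovr\mathcal B\Big[\ovr\Big(\alpha\ovt y-\frac{\lambda[y]}{p_\vr}\Big)\Big].
\]
The choice of $\lambda[y]$ gives the argument of $\mathcal B$ zero mean. We have $\|\varphi[y]\|_{H^{j+2}}+\|\Phi[y]\|_{H^{j+1}}\lesssim\|y\|_{H^j}$. The inequality $\|w\|^2_{L^\infty\cap W^{1,3}}\lesssim\|w\|_{H^1}\|w\|_{H^2}$ and \eqref{bern} then yield
\begin{equation}\label{test}
\begin{gathered}
\|\varphi[y]\|_{W^{1,\infty}\cap W^{2,3}}\lesssim\|y\|^{1/2}\|y\|_{H^1}^{1/2}\lesssim\ep^{-1/2}\|y\|,\\
|\nabla\Phi[y]|_\ep\lesssim\|y\|,\qquad\|y\|_{L^\infty}+\|\Phi[y]\|_{W^{1,\infty}}\lesssim\ep^{-1/2}\|y\|_{H^1}.
\end{gathered}
\end{equation}
Define $\Xi(t)\in V$ by
\[
\langle\Xi,y\rangle=\iO\big(W\varphi[y]+\vm\cdot\Phi[y]\big),\qquad y\in V,
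\]
and add \eqref{eW} and \eqref{em}. By \eqref{nl} and $\iO\hvr=0$, the two singular terms sum to
\[
-\iO\frac{\ovr c_p\hvt-\alpha\ovt\hat p}{\ep^2}\,y-\lambda[y]\iO\frac{\hat p/p_\vr-\ovr\alpha\hvt}{\ep^2}=-\langle Y,Ay\rangle+O\big(\cE\|y\|_{L^\infty}+\ep^2\|y\|\big).
\]
The function $\tvu\cdot\nabla^*\varphi[y]-\vb\cdot\Phi[y]$ lies in $H^2\cap H^1_0$, with norm $O(\|y\|_{H^1})$. Its integral against $W$ is therefore $O(\|Y\|\|y\|_{H^1})$. Since $\cE\le\ep$, the second bound in \eqref{Y} gives $\|\nabla Y\|^2\lesssim\ep^{-1/2}(\|Y\|+\cE^{1/2})$, whence
\[
\Big|\iO W\vv\cdot\nabla^*\varphi[y]\Big|\lesssim\|\nabla Y\|\,\cD^{1/2}\|y\|^{1/2}\|y\|_{H^1}^{1/2}\lesssim(\|Y\|+\cE^{1/2})\|y\|_{H^1}+\ep^{-1/2}\cD\|y\|.
\]
We estimate $\cR_1$ and $\cR_2$ by \eqref{test} and $\ep^{-1/2}\cE\le\cE^{1/2}$. We conclude that $\Xi$ is of bounded variation and
\begin{equation}\label{Xi}
\D\Xi+A\Pi Y\dt=F_1\dt+F_2\,\D\nu,
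\end{equation}
where $F_1,F_2$ take values in $V$, $\|F_2\|\lesssim1$, and
\begin{equation}\label{F1}
|\langle F_1,y\rangle|\lesssim(\|Y\|+\cE^{1/2}+\ep^2)\|y\|_{H^1}+(\cD^{1/2}+\ep^{-1/2}\cD)\|y\|,\qquad y\in V.
\end{equation}

\medskip\noindent{\bf Step 2: Recovering $Y$ from $\Xi$.} Write $\lambda[y]=\langle\zeta,y\rangle$, where $\zeta=\zeta(z)$, and $\iO\vm\cdot\Phi[y]=\langle\Psi,y\rangle$, where $\Psi\in V$. The map $y\mapsto\Phi[y]$ commutes with the symmetries of $\Omega$. So $\Phi[\nabla_hy]$ is the Lie derivative of $\Phi[y]$ along $\nabla_h$, and \eqref{test} gives $|\Phi[\nabla_hy]|_\ep\lesssim\|y\|$. By \eqref{b1}, $\|\Psi\|+\|\nabla_h\Psi\|\lesssim\cE^{1/2}$.

Put $\gamma=\langle Y,\omega\rangle$. The definition of $\Xi$ reads $\Xi=\Pi Y-\gamma\Pi\zeta+\Psi$. With \eqref{Y}, we get
\begin{equation}\label{dec}
Y=\Xi+\gamma\Pi\zeta+Y_1,\qquad\|Y_1\|+\|\nabla_hY_1\|\lesssim\cE^{1/2},\qquad\nabla_h\Pi\zeta=0.
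\end{equation}
Pairing with $\omega$ gives $\gamma(1-\langle\Pi\zeta,\omega\rangle)=\langle\Xi+Y_1,\omega\rangle$. As $\ep\to0$,
\[
\langle\Pi\zeta,\omega\rangle\to\langle\zeta,\omega\rangle=\frac{\iO(1-c_v/c_p)\,\ovr/p_\vr}{\iO\ovr/p_\vr}<1.
\]
(For a constant reference state, this number is the coefficient $\lambda$ of \cite{BFO}.) Approximating $\omega$ in $L^2$ by functions in $H^1_0$, we obtain for small $\ep$ and any $\delta'>0$
\begin{equation}\label{gam}
\begin{gathered}
|\gamma|\le\delta'\|\Xi\|+C(\delta')\big(\|A^{-1/2}\Xi\|+\cE^{1/2}\big),\\
\|Y\|\lesssim\|\Xi\|+\cE^{1/2},\qquad\|\nabla_hY\|\lesssim\|\nabla_h\Xi\|+\cE^{1/2}.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 3: The second energy inequality.} Let $L\ge1$ and $\Lambda=L^2-\Delta_h$. This is a positive operator on $V$ that commutes with $A$. Set
\[
y=A^{-1}\Lambda\Xi,\qquad M=\langle\Xi,y\rangle,\qquad X=\langle\Xi,\Lambda\Xi\rangle=L^2\|\Xi\|^2+\|\nabla_h\Xi\|^2.
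\]
Since $-\Delta_h\le CA$ on $V$, we have, with $C$ independent of $L$,
\[
\|y\|\le CLM^{1/2},\qquad\|y\|_{H^1}\le C(X^{1/2}+LM^{1/2}),\qquad\|Y\|\le C(L^{-1}X^{1/2}+\cE^{1/2}).
\]
By \eqref{dec}, and by \eqref{gam} with $\delta'$ small,
\[
\langle A\Pi Y,y\rangle=X+\gamma L^2\langle\zeta,\Xi\rangle+L^2\langle Y_1,\Xi\rangle+\langle\nabla_hY_1,\nabla_h\Xi\rangle\ge\tfrac34X-C(L)(M+\cE).
\]
We fix $L$ so large that \eqref{F1} gives
\[
|\langle F_1,y\rangle|\le\tfrac14X+C\big(M+\cE+\ep^4+M^{1/2}\cD^{1/2}+\ep^{-1/2}M^{1/2}\cD\big).
\]
Let $M_0$ be the value of $M$ on the initial data, and put
\[
\cF(\tau)=M_0+\sup_{[0,\tau]}\cH+\operatorname*{ess\,sup}_{(0,\tau)}M.
\]
We apply to \eqref{Xi} the chain rule $\D M=\langle A^{-1}\Lambda(\Xi(t+)+\Xi(t-)),\D\Xi\rangle$ for functions of bounded variation. The terms containing $\nu$ and $\ep^{-1/2}\cD$ contribute $O(\ep^{-1/2}\cF^{1/2}\cH)$, which is $O(\delta_1^{1/2}\cF)$ by \eqref{boot}. Therefore, for a.a.\ $\tau<\tau_*$,
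\begin{equation}\label{M1}
M(\tau)+\int_0^\tau X\dt\lesssim M_0+\ep^4+\int_0^\tau\big(M+\cE+M^{1/2}\cD^{1/2}\big)\dt+\delta_1^{1/2}\cF(\tau).
\end{equation}

\subsection{The work of the buoyancy force}

\begin{Lemma}\label{LB}
For a.a.\ $\tau<\tau_*$,
\[
\Big|\int_0^\tau\!\!\iO W\vb\cdot\vv\Big|\lesssim\cE_0+\ep^4+\int_0^\tau\big(\cE+(X+\cE)^{1/2}\cD^{1/2}\big)\dt+\big(\cE^{3/4}M^{1/4}\big)(\tau)+(\delta_1^{1/2}+\ep^{1/2})\cF(\tau).
\]
\end{Lemma}

\begin{proof}
{\bf Step 1:} With summation over repeated indices,
\begin{align*}
\iO W\vb\cdot\vv=\iO\partial_iY\,\partial_i(b_jv_j)&=\iO(b_j\partial_iY-b_i\partial_jY)\partial_iv_j+\iO b_i(\partial_jY\partial_iv_j-\partial_iY\partial_jv_j)\\
&\quad+\iO\partial_iY\,v_j\big(\partial_ib_j-b_i\partial_j\log\ovr\big)+\iO\frac{\vb\cdot\nabla Y}\ovr\Div(\ovr\vv).
\end{align*}
As $\vb$ is parallel to $\nabla z$, the first of the four integrals involves only $\nabla_hY$. In the second and the third, we move the derivative off $Y$; the second derivatives of $\vv$ cancel. So these three integrals are $O((\|Y\|+\|\nabla_hY\|)\cD^{1/2})$. In the last one we replace $Y$ by $\Pi Y$, using \eqref{Y}. In view of \eqref{gam},
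\[
\iO W\vb\cdot\vv=-\iO\ovr\vv\cdot\nabla h+O\big((X+\cE)^{1/2}\cD^{1/2}\big),\qquad h=\frac{\vb\cdot\nabla\Pi Y}\ovr.
\]

{\bf Step 2:} For a vector field ${\bf g}$ put $[{\bf g}]_\ep=\|{\bf g}\|+\ep^2\|{\bf g}\|_{H^2}$. By interpolation, $|{\bf g}|_\ep\lesssim[{\bf g}]_\ep$ and $\|{\bf g}\|_{L^3}+\ep\|{\bf g}\|_{L^\infty\cap W^{1,3}}\lesssim\ep^{-1/2}[{\bf g}]_\ep$. Hence $|\vu\cdot{\bf g}|_\ep\lesssim(1+\ep^{-1/2}\cD^{1/2})[{\bf g}]_\ep$, and \eqref{b1} with $\cE\le\ep$ yields
\begin{equation}\label{prod}
\iO\Big(\ep|W|+\frac{|\hvr|}\ep\Big)|\vu\cdot{\bf g}|\lesssim(\cE^{1/2}+\cD^{1/2})[{\bf g}]_\ep.
\end{equation}
By \eqref{bern} and \eqref{Y}, $[\ep\nabla h]_\ep\lesssim\cE^{1/2}$. Since $\vm-\ovr\vv=\hvr\vu+\ep^2\fR\vv$, we arrive at
\begin{equation}\label{B2}
\iO W\vb\cdot\vv=-\iO\vm\cdot\nabla h+O\big(\cE+(X+\cE)^{1/2}\cD^{1/2}\big).
\end{equation}

{\bf Step 3:} Define $\xi(t)\in V$ by
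\[
\iO\nabla\xi\cdot\nabla y=\iO\hvr\,\frac{\vb\cdot\nabla y}\ovr,\qquad y\in V.
\]
From \eqref{b1} and \eqref{bern},
\[
\ep^{-1}\|\xi\|_{H^1}+\|\xi\|_{H^2}+\ep^{1/2}\|\xi\|_{W^{1,\infty}}+[\ep^{-1}\nabla^*\xi]_\ep\lesssim\cE^{1/2}.
\]
As $\partial_t\hvr+\Div\vm=0$, the function $\xi$ is Lipschitz in time. Differentiating its definition and then taking $y=\Pi Y$, we get
\[
\iO\vm\cdot\nabla h=\iO W\partial_t\xi.
\]
We compute the time integral of the right--hand side from \eqref{eW} with $\varphi=\xi$. This is legitimate after extending $\xi$ by constants outside $[0,\tau]$ and mollifying in time. The resulting terms satisfy
\begin{align*}
\Big|\iO\frac{\kappa(\ovt)\hvt}{\ep^2}\Delta\xi\Big|&\lesssim\ep^{-2}\|\hvt\|_{H^1}\|\xi\|_{H^1}\lesssim\cE^{1/2}\cD^{1/2}&&\mbox{by \eqref{b2} and }\hvt|_{\partial\Omega}=0,\\
\Big|\iO W\vu\cdot\nabla^*\xi\Big|&\lesssim\cE+\cE^{1/2}\cD^{1/2}&&\mbox{by \eqref{prod}},\\
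|\cR_1(\xi)|&\lesssim\cE+\ep^4+\cE^{1/2}\cD^{1/2}+\delta_1^{1/2}\cD&&\mbox{by \eqref{boot}},\\
|\nu_\xi|([0,\tau])&\lesssim\delta_1^{1/2}\cF(\tau)&&\mbox{by Lemma \ref{Ldef}}.
\end{align*}
There remain the values of $\iO W\xi$ at the end points. On the initial data it is $O(\cE_0)$ by \eqref{b1}. At time $\tau$, we have $\|\Xi\|\le\ep^{-1}M^{1/2}$ because $\Xi\in V$. So \eqref{Y} and \eqref{gam} give $\ep^2\|\nabla Y\|^2\lesssim\cE^{1/2}M^{1/2}+\ep\cE$, and
\[
\Big|\iO W\xi\Big|\lesssim\|\nabla Y\|\|\nabla\xi\|\lesssim\cE^{3/4}M^{1/4}+\ep^{1/2}\cE.
\]
Together with \eqref{B2}, these bounds prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}

Lemmas \ref{LE} and \ref{LB} and Young's inequality give
\[
\cH(\tau)\lesssim\cE_0+\ep^4+\int_0^\tau\cE\dt+\Big(M(\tau)+\int_0^\tau X\dt\Big)+(\delta_1^{1/2}+\ep^{1/2})\cF(\tau).
\]
We add a large multiple of \eqref{M1}, and apply Young's inequality to $M^{1/2}\cD^{1/2}$. This yields
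\[
\cF(\tau)+\int_0^\tau X\dt\lesssim\cE_0+M_0+\ep^4+\int_0^\tau\cF\dt+(\delta_1^{1/2}+\ep^{1/2})\cF(\tau).
\]
Now fix $\delta_1$ and $\ep_0$ so small that the last term can be absorbed.

We have $W=\tvt\mathcal Z_\ep+O(\ep^2\vr)$ and $\tvu-\vU=O(\ep^2)$, and $\|Y\|$ is equivalent to $\|W\|_{-2}$. Also $M\lesssim\|\Xi\|^2\lesssim\|Y\|^2+\cE$. Hence $\cE_0+M_0\lesssim I_\ep+\ep^4$, and Gr\"onwall's lemma gives
\begin{equation}\label{fin}
\cF(\tau)+\int_0^\tau X\dt\le C_*(I_\ep+\ep^4),\qquad\tau<\tau_*,
\end{equation}
with $C_*$ independent of $\tau_*\le T$. Choose $\delta$, and decrease $\ep_0$, so that $C_*(\delta+\ep_0^3)\le\delta_1/2$ and $\cE_0\le\delta_1\ep/2$. Then \eqref{boot} holds near $t=0$, and \eqref{fin} improves it by the factor $\frac12$. As $\cH$ is continuous, we may take $\tau_*=T$.

Estimate \eqref{main} follows from \eqref{fin}, \eqref{b2}, and \eqref{gam}. Finally, \eqref{coer} gives $\|\hvr\|_{L^{5/3}}+\|\hvt\|\lesssim\ep\cE^{1/2}$, and \eqref{fluc} follows. \qed

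\section{The perfect gas}\label{P}

We now prove Theorem \ref{MT2}. For fixed $\ep$, Valli and Zaj\k{a}czkowski \cite{VZ} provide a unique local solution with
\[
\vr\in C_tH^2,\qquad(\vu,\vt)\in C_tH^2\cap L^2_tH^3,\qquad\partial_t(\vu,\vt)\in C_tL^2\cap L^2_tH^1.
\]
It can be continued as long as its $H^2$ norm stays bounded and $\vr,\vt$ stay away from zero.

Sections \ref{B} and \ref{C} use the hypotheses of Section \ref{EOS} only on the residual set. Therefore \eqref{fin}, \eqref{main}, and \eqref{fluc} hold for the strong solution, with uniform constants, as long as $(\vr,\vt)\in K$. We show that this bound propagates the $H^2$ norm, by the energy method of Matsumura and Nishida \cite{MN} on the length scale $\ep$.

\medskip\noindent{\bf Step 1: Rescaling.} We pass to the variables $x/\ep$, $t/\ep^2$, multiply all velocities and the fields $\nabla_h$ by $\ep$, and keep the notation. The result is the NSF system with $\ep=1$ in $\Omega_\ep=\ep^{-1}\Omega$.

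In the new variables, $\tvu$ and all derivatives of $(\tvr,\tvt,\tvu)$ are $O(\ep)$. The fields $\nabla_h$ and $\partial_z$ have bounded coefficients whose derivatives are $O(\ep)$. The Sobolev and interpolation inequalities hold in $\Omega_\ep$ uniformly in $\ep$. By scaling from $\Omega$, so do the estimates of the highest derivatives for the Laplace, Lam\'e, and Stokes problems. All norms below are taken over $\Omega_\ep$.

Let $n=\log(\vr/\tvr)$, $w=(n,\vv,\hvt)$, and $\mu_1=(1-\frac2d)\mu+\eta$. By \eqref{app},
\begin{equation}\label{MN}
\begin{aligned}
\partial_tn+\vu\cdot\nabla n+\Div\vv&=f_1,\\
\tvr\partial_t\vv-\mu\Delta\vv-\mu_1\nabla\Div\vv+\nabla(\tilde pn+\tvr\hvt)&=f_2,\\
c_v\tvr\partial_t\hvt-\kappa\Delta\hvt+\tilde p\Div\vv&=f_3,
\end{aligned}
\end{equation}
where $f_1=-\vv\cdot\nabla\log\tvr$ and
\begin{align*}
f_2&=({\rm e}^{-n}-1)\Div\bS-\tvr(\vu\cdot\nabla\vv+\vv\cdot\nabla\tvu+\hvt\nabla n)+n\nabla\tilde p+O(\ep^5),\\
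f_3&=({\rm e}^{-n}-1)\kappa\Delta\vt+{\rm e}^{-n}\bS:\nabla\vu-\tS:\nabla\tvu-c_v\tvr(\vu\cdot\nabla\hvt+\vv\cdot\nabla\tvt)-\tvr\hvt\Div\vu+O(\ep^6).
\end{align*}
Put
\[
N=\|w\|_{H^2}^2,\qquad\cN=\|n\|_{H^2}^2+\|(\vv,\hvt)\|_{H^3}^2+\|\partial_t(\vv,\hvt)\|_{H^1}^2.
\]
We work on an interval on which $N\le N_*$, a small constant. On it $(\vr,\vt)\in K$ and $\|\partial_tn\|_{H^1}\lesssim N^{1/2}$. Apart from the consistency errors, each term of $f_i$ is at least quadratic in $w$ or has a coefficient $O(\ep)$. Since multiplication by an $H^2$ function is bounded on $H^j$, $|j|\le2$, we get
\begin{gather*}
\|f_1\|_{H^2}+\|\partial_tf_1\|+\|(f_2,f_3)\|_{H^1}+\|\partial_t(f_2,f_3)\|_{H^{-1}}\lesssim(\ep+N^{1/2})\cN^{1/2}+\ep,\\
\|(f_2,f_3)\|\lesssim(\ep+N^{1/2})N^{1/2}+\ep.
\end{gather*}
All error terms below will be bounded by
\[
\cR=(\ep+N^{1/2})\cN+\ep+\|n\|_{H^1}^2+\|(\vv,\hvt)\|_{H^2}^2.
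\]
In particular, $\|\partial_t(\vv,\hvt)\|^2\lesssim\cR$ by \eqref{MN}.

\medskip\noindent{\bf Step 2: Time and horizontal derivatives.} Let $\partial$ be $\partial_t$ or a product of two of the fields $\nabla_h$. Then $\partial\vv$ and $\partial\hvt$ vanish on the boundary. We apply $\partial$ to \eqref{MN} and test the equations with $\tilde p\,\partial n$, $\partial\vv$, and $\partial\hvt/\tvt$. The coupling terms cancel, and commutators with the coefficients contribute $O(\ep\cN)$. The transport term contributes $O((\ep+N^{1/2})\cN)$ after an integration by parts, justified by Friedrichs' lemma. Hence
\begin{equation}\label{P1}
\frac{\D N_1}{\D t}+c\big(\|\nabla\partial_t(\vv,\hvt)\|^2+\|\nabla\nabla_h^2\vv\|^2\big)\lesssim\cR,
\end{equation}
where $N_1$ is equivalent to $\|\partial_tw\|^2+\|\nabla_h^2w\|^2$.

\medskip\noindent{\bf Step 3: Vertical derivatives.} With ${\bf e}=\nabla z$, we have ${\bf e}\cdot(\Delta\vv-\nabla\Div\vv)=(e_j\partial_i-e_i\partial_j)\partial_iv_j$, a combination of horizontal derivatives of $\nabla\vv$. The vertical component of the second equation in \eqref{MN} therefore reads
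\[
\partial_z(\tilde pn)-(\mu+\mu_1)\partial_z\Div\vv=\mu(e_j\partial_i-e_i\partial_j)\partial_iv_j-\partial_z(\tvr\hvt)+{\bf e}\cdot(f_2-\tvr\partial_t\vv).
\]
Let now $\partial$ be $\partial_z$ or one of the fields $\nabla_h$. We apply $\partial$, multiply by $\partial\partial_zn$, and eliminate $\Div\vv$ by the first equation in \eqref{MN}. This produces the dissipation $\|\partial\partial_zn\|^2$. The displayed equation then controls $\partial\partial_z\Div\vv$ as well:
\begin{equation}\label{P2}
\frac\D{\D t}\|\partial\partial_zn\|^2+c\|\partial\partial_z\Div\vv\|^2\lesssim\|\partial\nabla\nabla_h\vv\|^2+\|\nabla\partial_t\vv\|^2+\cR.
\end{equation}
Next we regard the second equation in \eqref{MN} as a Stokes problem with the pressure $\tilde pn+\tvr\hvt-\mu_1\Div\vv$ and prescribed divergence. The elliptic estimates for $\nabla_h\vv$, $\vv$, and $\hvt$ give
\begin{align}
\|\nabla^2\nabla_h\vv\|^2&\lesssim\|\nabla\nabla_h\Div\vv\|^2+\|\nabla\partial_t\vv\|^2+\cR,\label{P3}\\
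\cN&\lesssim\|\nabla^2\Div\vv\|^2+\|\nabla\partial_t(\vv,\hvt)\|^2+\cR.\label{P4}
\end{align}

\medskip\noindent{\bf Step 4: Conclusion.} We use, in this order, \eqref{P1}, \eqref{P2} with $\partial=\nabla_h$, \eqref{P3}, \eqref{P2} with $\partial=\partial_z$, and \eqref{P4}. At each stage, the right--hand side is bounded by $\cR$ and the preceding left--hand sides. Thus, for $C_1\gg C_2\gg1$,
\[
N_2=C_1N_1+C_2\|\nabla_h\partial_zn\|^2+\|\partial_z^2n\|^2\qquad\mbox{satisfies}\qquad\frac{\D N_2}{\D t}+c\cN\lesssim\cR.
\]
By interpolation, the last two terms of $\cR$ are at most $\delta'\cN+C(\delta')\|w\|^2$ for any $\delta'>0$. As $N_2\lesssim\cN$, we get for $N_*$ and $\ep$ small
\[
\frac{\D N_2}{\D t}+cN_2\lesssim\|w\|^2+\ep.
\]
The equations \eqref{MN} give $N_2\lesssim N+\ep$. Together with the $H^2$ estimates for the Lam\'e and Laplace operators, they also give $N\lesssim N_2+\|w\|^2+\ep$. Consequently,
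\[
\sup_tN\lesssim N(0)+\sup_t\|w\|^2+\ep,
\]
with a constant independent of the length of the interval.

By scaling, $\|w\|^2\lesssim\ep^{2-d}\cE$, which is $O(\delta+\ep)$ by \eqref{fin}. In the same way, the hypotheses on the data give $N(0)\lesssim\delta+\ep$. So $N\le N_*/2$ if $\delta$ and $\ep_0$ are small. By continuity, the bound $N\le N_*$ persists, and the solution extends to $[0,T]$ in the original variables. This proves Theorem \ref{MT2}. \qed

\end{document}
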